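# Strong Gales, Packing Measure, and the Dimensions of NP

Claude

*Autonomous unpublished manuscript*

**Abstract**

Athreya, Hitchcock, Lutz, and Mayordomo (2002) proved that the packing dimension of a set of binary sequences is the critical exponent for the strong success of *gales*. Later work carried related characterizations to other spaces and gauge functions, still at the level of dimension.

We show that strong success determines the packing *measure* itself. In every metric space and for every gauge function, the packing measure of a set is the infimum of the initial capitals of supergales whose lower limit is at least 1 at every point of the set. Gales give the same value in Cantor space and in Euclidean space. For doubling gauges on complete spaces they give it within a constant factor, and we show that the doubling hypothesis cannot be dropped.

We prove two further theorems.

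1. A point-to-set principle characterizes the sets of packing measure 0 in every separable metric space and for every gauge function.
2. For all real numbers $0\le\alpha\le\beta\le1$, there is an oracle relative to which NP has polynomial-time dimension $\alpha$ and strong dimension $\beta$. This answers an open question of Athreya, Hitchcock, Lutz, and Mayordomo.

## 1 Introduction

Lutz [15] characterized Hausdorff dimension in Cantor space by betting strategies called $s$-gales. The main theorem of Athreya, Hitchcock, Lutz, and Mayordomo [2, Theorem 4.4] is the dual statement: the packing dimension of $E$ is the infimum of those $s$ for which the capital of some $s$-gale tends to infinity along every sequence in $E$. Their proof uses box counting and loses an arbitrarily small amount in the exponent. It therefore leaves the critical exponent undecided, and it gives no value for the measure.

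The closest later results also concern dimension. The point-to-set principle of J. Lutz and N. Lutz [16] expresses packing dimension in $\mathbb R^n$ through relativized Kolmogorov complexity. Lutz, Lutz, and Mayordomo [17] extended it to separable metric spaces and to gauge families satisfying growth conditions. Miyabe [19] recently gave a coding characterization of packing dimension in $\mathbb R^n$. Dimension-level statements about measures appear in Cutler [6] and in Falconer, Fraser, and Käenmäki [9]. For *Hausdorff* measure, results at a fixed gauge or exponent are known [20, 19].

Our main result, Theorem 4.1, is an exact gale characterization of packing measure. In Cantor space it says that

$$P^s(E)=\inf\Big\{d(\lambda)\ \Big|\ d\text{ is an $s$-gale and }\liminf_{n\to\infty}d(S[0..n-1])\ge1\text{ for all }S\in E\Big\}.\tag{1.1}$$

In particular, some $s$-gale succeeds strongly on $E$ if and only if $P^s(E)=0$. Taking the infimum over $s$ recovers the theorem of [2]. The analogue of (1.1) holds in $\mathbb R^n$ for every gauge, and with supergales it holds in every metric space.

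One inequality in (1.1) is a form of the density theorem of Taylor and Tricot [21]. The converse requires a single measure with large lower density at *every* point of an arbitrary set. We construct it by the local ratio method from approximation algorithms [4, 1]. Through linear programming duality, this step is related to the weighted packing measures studied by Howroyd [13] and Edgar [8].

Our other theorems are the following.

1. A set $E$ in a separable metric space has $h$-packing measure 0 if and only if, relative to some oracle, $2^{\mathrm{KM}_r(x)}h(r)\to0$ for every $x\in E$. Here KM is a version of a priori complexity, and $h$ is subject to no growth condition.

2. For all reals $0\le\alpha\le\beta\le1$, there is an oracle $A$ such that every class between $\mathrm{UP}^A\cap\mathrm{coUP}^A$ and $\mathrm{PSPACE}^A$ has $\mathrm p^A$-dimension $\alpha$ and strong $\mathrm p^A$-dimension $\beta$.

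The second theorem has the longest proof. Open Question 7.9 of [2] asks which pairs $(\alpha,\beta)$ occur for $\mathrm{NP}^A$. An oracle with $\mathrm P=\mathrm{NP}$ [3] gives $(0,0)$, and a random oracle gives $(1,1)$ by the work of Kautz and Miltersen [14]. Buhrman, Fenner, and Fortnow [5] constructed further oracles concerning the measure of NP. We know of no earlier oracle giving a value strictly between 0 and 1. Our answer is that the trivial constraint $\alpha\le\beta$ is the only one. This contrasts with the zero-one law of Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang [10] for the strong dimension of E in ESPACE.

## 2 Preliminaries

Logarithms are base 2. We write $\lambda$ for the empty string, $\sqsubseteq$ for the prefix relation, $\mathbf C$ for Cantor space, and $\mathbf C_w$ for the cylinder of $w$. Languages are identified with their characteristic sequences. *Level $n$* of such a sequence consists of the $2^n$ positions that correspond to strings of length $n$.

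An *$s$-gale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w)=2^{-s}[d(w0)+d(w1)]$ for all $w$. It *succeeds* on $S$ if $\limsup_n d(S[0..n-1])=\infty$, and it *succeeds strongly* if the lower limit is infinite. For an oracle $A$ and $\mathcal C\subseteq\mathbf C$, $\dim_{\mathrm p^A}(\mathcal C)$ is the infimum of those $s$ for which an $s$-gale computable in polynomial time with oracle $A$ succeeds on all of $\mathcal C$. Strong success defines $\mathrm{Dim}_{\mathrm p^A}(\mathcal C)$ in the same way. As usual, the space bound of a $\mathrm{PSPACE}^A$ machine applies to its query tape.

A *predictor* $\pi$ assigns to each string a probability distribution on the next bit. Its *loss* at a position is $\log(1/p)$, where $p$ is the probability it gave to the bit that occurs there. Let $\mathcal L(\pi,w)$ be its total loss on $w$. We use the following known result, whose proof relativizes.

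**Theorem 2.1.** (Hitchcock [12]; [2, Theorem 7.1]) *With $\pi$ ranging over the predictors computable in polynomial time with oracle $A$,*

$$\dim_{\mathrm p^A}(\mathcal C)=\inf_\pi\sup_{S\in\mathcal C}\liminf_{N\to\infty}\frac{\mathcal L(\pi,S[0..N-1])}{N},$$

*and $\mathrm{Dim}_{\mathrm p^A}(\mathcal C)$ is given by the same formula with $\limsup$ in place of $\liminf$.*

We may assume that predictions are exactly computed rationals. Indeed, mixing the $i$th prediction with the uniform distribution with weight $(i+2)^{-2}$ and then rounding adds only $O(1)$ to the total loss.

We also use Hoeffding's inequality: if $\xi_i\in[0,a_i]$ are independent, then $\sum\xi_i$ exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum a_i^2)$. The same bound holds for deviations below the mean.

## 3 Fractal Measures

Let $M$ be a metric space, and let $B(x,r)$ denote a closed ball. A *gauge* is a continuous nondecreasing function $h:(0,\infty)\to(0,\infty)$.

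**Definition.** A *$\delta$-packing* of $E\subseteq M$ is a finite family of pairs $(x_i,r_i)$ with $x_i\in E$ and $0<r_i\le\delta$ whose balls $B(x_i,r_i)$ are pairwise disjoint. Its *weight* is $\sum_i h(r_i)$. Let $P^h_\delta(E)$ be the supremum of these weights, and let $P^h_0(E)=\lim_{\delta\to0}P^h_\delta(E)$. The *$h$-packing measure* of $E$ is

$$P^h(E)=\inf\Big\{\sum_{k}P^h_0(E_k)\ \Big|\ E\subseteq\bigcup_{k=0}^\infty E_k\Big\}.$$

This is the usual radius-based packing measure, and it is a metric outer measure [7, 8]. Since $h$ is continuous, $P^h_0$ is unchanged by taking closures, so $P^h$ is Borel regular. Consequently,

$$P^h\Big(\bigcup_kE_k\Big)=\lim_{k\to\infty} P^h(E_k)\quad\text{whenever }E_0\subseteq E_1\subseteq\cdots.\tag{3.1}$$

We give $\mathbf C$ the ultrametric in which two sequences whose longest common prefix has length $n$ are at distance $2^{-n}$. For $2^{-n}\le r<2^{1-n}$, the ball $B(S,r)$ is the cylinder of $S[0..n-1]$. The supremum of $h(r)=(r/2)^s$ over these radii is $2^{-sn}$, so for this gauge $P^h$ is exactly the measure $P^s$ of [2].

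We need the Vitali covering theorem in the following form.

**Theorem 3.1.** (see [18, Theorem 2.8]) *Let $\nu$ be a finite Borel measure on $\mathbb R^n$ and let $W\subseteq\mathbb R^n$. Let $\mathcal B$ be a family of closed balls such that each point of $W$ is the center of arbitrarily small members of $\mathcal B$. Then countably many disjoint members of $\mathcal B$ cover $W$ outside a $\nu$-null Borel set.*

## 4 Gale Characterizations

In this section we prove our main theorem. The $s$-gales on $\mathbf C$ correspond to the finite Borel measures through $d(w)=\mu(\mathbf C_w)/2^{-s|w|}$. This suggests the following definition.

**Definition.** A function $\mu$ from the Borel subsets of $M$ to $[0,\infty)$ is *superadditive* if $\mu(U)+\mu(V)\le\mu(U\cup V)$ whenever $U\cap V=\emptyset$.

1. The *$h$-supergale* given by a superadditive $\mu$ is $d(x,r)=\mu(B(x,r))/h(r)$. Its *initial capital* is $\mu(M)$.
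2. It is an *$h$-gale* if $\mu$ is a measure.
3. It *succeeds strongly* on $E$ if $\lim_{r\to0}d(x,r)=\infty$ for all $x\in E$.

**Notation.** $\widehat G^h(E)$ is the infimum of the initial capitals of the $h$-supergales $d$ that satisfy

$$\liminf_{r\to0}d(x,r)\ge1\quad\text{for all }x\in E,\tag{4.1}$$

where $\inf\emptyset=\infty$. $G^h(E)$ is the corresponding infimum over $h$-gales.

**Theorem 4.1.** (Gale Characterization of Packing Measure) *Let $M$ be a metric space, $h$ a gauge, and $E\subseteq M$.*

1. $P^h(E)=\widehat G^h(E)$.
2. *If $M$ is $\mathbb R^n$ or a complete ultrametric space, then $P^h(E)=G^h(E)$.*
3. *If $M$ is complete and $h(2r)\le Dh(r)$ for all small $r$, then $P^h(E)\le G^h(E)\le D\,P^h(E)$.*

Equation (1.1) is part 2 with $M=\mathbf C$ and $h(r)=(r/2)^s$. The proof of the theorem uses three lemmas.

**Lemma 4.2.** *$G^h$ and $\widehat G^h$ are monotone and countably subadditive, and $P^h\le\widehat G^h\le G^h$.*

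*Proof.* Monotonicity and the inequality $\widehat G^h\le G^h$ are clear. Countable subadditivity follows by adding the set functions $\mu$.

Let $\mu$ give a supergale satisfying (4.1), and let $0<\theta<1$. The sets

$$E_k=\{x\in E\mid \mu(B(x,r))\ge\theta h(r)\text{ for all }r\le1/k\}$$

increase to $E$. By superadditivity, every $(1/k)$-packing of $E_k$ has weight at most $\mu(M)/\theta$. Hence $P^h(E)\le\mu(M)/\theta$ by (3.1). Now let $\theta\to1$. □

**Lemma 4.3.** *Assume one of the following.*

- (a) *$M$ is complete, $C=1$, and $t=2$.*
- (b) *$M$ is complete and ultrametric, and $C=t=1$.*
- (c) *$M=\mathbb R^n$, $C=5^n$, and $t=1$.*

*If $P^h_\delta(E)<\infty$, then there is a Borel measure $\mu$ with $\mu(M)\le C\,P^h_\delta(E)$ such that*

$$\mu(B(x,tr))\ge h(r)\quad\text{for all }x\in E\text{ and }0<r\le\delta.\tag{4.2}$$

*Proof.* We first choose, for each $x$ and $r$, a set $N(x,r)$ of at most $C$ points such that

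$$s\ge r\text{ and }B(y,s)\cap B(x,r)\ne\emptyset\quad\Longrightarrow\quad B(y,ts)\cap N(x,r)\neq\emptyset.\tag{4.3}$$

In cases (a) and (b), $N(x,r)=\{x\}$ works. In case (c), let $N(x,r)$ be a maximal subset of $B(x,2r)$ whose points are at mutual distances greater than $r$. Comparing volumes shows that it has at most $5^n$ points. Given $p\in B(y,s)\cap B(x,r)$, move from $p$ toward $y$ a distance $\min\{r,|p-y|\}$. The resulting point $y'$ lies in $B(x,2r)$ and satisfies $B(y',r)\subseteq B(y,s)$. By maximality, $B(y',r)$ meets $N(x,r)$. This proves (4.3).

We next satisfy finitely many of the constraints (4.2). Let them be given by $(x_1,r_1),\dots,(x_k,r_k)$ with $r_1\le\dots\le r_k$. Write $j\sim i$ if $B(x_j,r_j)$ meets $B(x_i,r_i)$. Define recursively

$$a_i=\max\Big\{0,\ h(r_i)-\sum_{j<i,\ j\sim i}a_j\Big\}.$$

Then

$$\sum_{j\le i,\ j\sim i}a_j\ge h(r_i),\quad\text{with equality if }a_i>0.\tag{4.4}$$

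For each $j$, place mass $a_j$ at every point of $N(x_j,r_j)$. By (4.3) and (4.4), the resulting measure satisfies the $k$ constraints. Its total mass is at most $C\sum_ja_j$.

To bound this sum, scan $i=k,k-1,\dots,1$. Select $i$ if $a_i>0$ and its ball is disjoint from those already selected. The selected pairs form a $\delta$-packing of $E$. Every $j$ with $a_j>0$ satisfies $j\le i$ and $j\sim i$ for some selected $i$. The equality case of (4.4) therefore gives

$$\sum_ja_j\le\sum_{i\text{ selected}}h(r_i)\le P^h_\delta(E).$$

Finally we pass to all the constraints. The set $E$ is totally bounded, since otherwise it would have arbitrarily large $\delta$-packings with a common radius. Hence all the sets $N(x,r)$ with $x\in E$ and $r\le\delta$ lie in one compact set $R$. The measures on $R$ of mass at most $CP^h_\delta(E)$ form a weak\* compact set. Each constraint (4.2) defines a closed subset of it, because the measure of a closed set is upper semicontinuous in $\mu$. These closed subsets have the finite intersection property, so they have a common member. □

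The next lemma is the standard density argument (cf. [21] and [18, Theorem 6.10]). We include the proof to show that it needs neither doubling nor measurability.

**Lemma 4.4.** *Let $E\subseteq\mathbb R^n$ satisfy $P^h(E)<\infty$, and let $\nu(U)=P^h(E\cap U)$ for Borel sets $U$. Then*

$$E'=\Big\{x\in E\ \Big|\ \liminf_{r\to0}\frac{\nu(B(x,r))}{h(r)}<1\Big\}$$

*satisfies $P^h(E')=0$.*

*Proof.* Since $P^h$ is a metric outer measure, $\nu$ is a finite Borel measure. Fix $\theta<1$, and let $E_\theta$ be the set of points of $E$ at which the lower limit is less than $\theta$.

Let $W\subseteq E_\theta$ and $\delta>0$. Apply Theorem 3.1 to the balls $B(x,r)$ with $x\in W$, $r\le\delta$, and $\nu(B(x,r))<\theta h(r)$. The disjoint balls $B_i$ that it provides satisfy

$$P^h(W)\le\sum_i\nu(B_i)\le\theta P^h_\delta(W).$$

Thus $P^h(W)\le\theta P^h_0(W)$. Summing over countable decompositions of $E_\theta$ gives $P^h(E_\theta)\le\theta P^h(E_\theta)$. Since this quantity is finite, it is 0. The set $E'$ is a countable union of such sets $E_\theta$. □

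*Proof of Theorem 4.1.* Lemma 4.2 gives all the lower bounds on $\widehat G^h$ and $G^h$.

For part 1, suppose that $P^h_\delta(E)<\infty$. Let $\mu(U)$ be the supremum of the weights of those $\delta$-packings of $E$ whose balls lie in $U$. Then $\mu$ is superadditive, $\mu(M)=P^h_\delta(E)$, and $\mu(B(x,r))\ge h(r)$ for $x\in E$ and $r\le\delta$. Hence $\widehat G^h\le P^h_0$, and countable subadditivity gives $\widehat G^h\le P^h$.

For part 3, the measure of Lemma 4.3(a) satisfies $\mu(B(x,r))\ge h(r/2)\ge h(r)/D$ for $x\in E$ and small $r$. Using $D\mu$, we obtain $G^h\le DP^h_0$, and hence $G^h\le DP^h$.

In the same way, Lemma 4.3(b) gives $G^h\le P^h$ in complete ultrametric spaces, and Lemma 4.3(c) gives $G^h\le5^nP^h$ in $\mathbb R^n$. It remains to remove the factor $5^n$. We may assume that $P^h(E)<\infty$. With $\nu$ and $E'$ as in Lemma 4.4,

$$G^h(E)\le G^h(E\setminus E')+G^h(E')\le\nu(\mathbb R^n)+5^nP^h(E')=P^h(E).\qquad\square$$

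**Corollary 4.5.** *For every metric space $M$, gauge $h$, and $E\subseteq M$, the following hold.*

1. *$P^h(E)=0$ if and only if some $h$-supergale succeeds strongly on $E$.*
2. *$E$ is a countable union of sets of finite $P^h$-measure if and only if some $h$-supergale $d$ has $\liminf_{r\to0}d(x,r)>0$ for all $x\in E$.*

*Under the hypothesis of part 2 or part 3 of Theorem 4.1, "supergale" may be replaced by "gale."*

*Proof.* If $P^h(E)=0$, add supergales that satisfy (4.1) and have initial capitals at most $2^{-k}$, for $k\in\mathbb N$. The sum succeeds strongly on $E$. Conversely, every positive multiple of a strongly succeeding supergale satisfies (4.1).

For part 2, take a convergent positive combination of supergales for the pieces of $E$. Conversely, divide $E$ into the sets on which the lower limit is at least $1/k$. The same arguments apply to gales. □

Gales do not suffice in general. The following product construction is in the style of the space of Davies discussed in [7].

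**Theorem 4.6.** *There are a compact metric space $M$ and a gauge $h$, with $h(r)\to0$ as $r\to0$, such that $P^h(M)=0$ and $G^h(M)=\infty$.*

*Proof.* For $n\ge1$, let $V_n=\{1,\dots,4^n\}^2$ with the Hamming distance $d_n$, which takes the values $0,1,2$. Let $\epsilon_n=4^{-n}$ and $N_n=|V_1|\cdots|V_n|$, with $\epsilon_0=N_0=1$. On $M=\prod_nV_n$, let the distance from $x$ to $y$ be $\epsilon_nd_n(x_n,y_n)$, where $n$ is the first index at which they differ. This makes $M$ a compact metric space. Let $h=2^{-n}/N_{n-1}$ on $[\frac32\epsilon_n,\epsilon_{n-1}]$, linear between these intervals, and constant after 1.

Any two points of $V_n$ are within distance 1 of a common point. So two balls of radius at least $\epsilon_n$ intersect if their centers agree before index $n$. A packing thus has at most $N_{n-1}$ radii in $[\epsilon_n,\epsilon_{n-1})$, and these contribute at most $2^{-n}$ to its weight. Hence $P^h_0(M)=0$.

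Let $\tau$ be the uniform product measure on $M$. Every ball of radius $\frac32\epsilon_n$ has $\tau$-measure at most $2\cdot4^{-n}/N_{n-1}$. If $d$ is the gale given by a measure $\mu$, Fubini's theorem yields

$$\int d(x,\tfrac32\epsilon_n)\,d\tau(x)\le2^{1-n}\mu(M).$$

By Fatou's lemma, $\liminf_{r\to0}d(x,r)=0$ for $\tau$-almost every $x$. So no gale satisfies (4.1) on $M$. □

## 5 Algorithmic Information

In this section we effectivize Corollary 4.5. Let $M$ be separable. Fix an enumeration $U_0,U_1,\dots$ of the open balls with positive rational radii and centers in a countable dense set. Let $\Delta$ be an oracle that tells which pairs of these balls are disjoint.

**Definition.** An *$A$-semimeasure* is a function $f:\mathbb N\to[0,1]$ that is lower semicomputable in $A\oplus\Delta$ and satisfies $\sum_{i\in I}f(i)\le1$ whenever the balls $U_i$, $i\in I$, are pairwise disjoint.

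Levin's usual construction gives an $A$-semimeasure $\mathbf m^A$ that dominates every other one up to a constant factor. One enumerates all approximations from below by finitely supported rational functions, stops each before it violates the constraint, and takes a weighted sum. Violations are decidable from $\Delta$.

**Definition.** The *a priori complexity* of $x$ at radius $r$, relative to $A$, is

$$\mathrm{KM}^A_r(x)=-\log\sup\{\mathbf m^A(i)\mid x\in U_i\subseteq B(x,r)\}.$$

**Theorem 5.1.** (Point-to-Set Principle for Packing Measure) *For every separable metric space $M$, gauge $h$, and $E\subseteq M$, we have $P^h(E)=0$ if and only if there is an oracle $A$ such that*

$$\lim_{r\to0}2^{\mathrm{KM}^A_r(x)}h(r)=0\quad\text{for all }x\in E.$$

*Proof.* Suppose that $A$ is such an oracle. Let $\mu(V)$ be the supremum of $\sum_{i\in I}\mathbf m^A(i)$ over the finite families of disjoint balls $U_i\subseteq V$. Then $\mu$ is superadditive, $\mu(M)\le1$, and $\mu(B(x,r))\ge2^{-\mathrm{KM}^A_r(x)}$. Its supergale succeeds strongly on $E$, so $P^h(E)=0$.

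Conversely, suppose that $P^h(E)=0$. Let $d$ be a supergale that succeeds strongly on $E$ and is given by $\mu$ with $\mu(M)\le1$. For a suitable oracle $A$, the function $i\mapsto\mu(U_i)$ is an $A$-semimeasure, so $\mathbf m^A(i)\ge c\mu(U_i)$ for a constant $c>0$. Given $x\in E$ and $r>0$, choose $r'<r$ with $h(r')\ge h(r)/2$. Then choose $i$ with $B(x,r')\subseteq U_i\subseteq B(x,r)$. We obtain

$$2^{-\mathrm{KM}^A_r(x)}/h(r)\ge\tfrac c2\,d(x,r'),$$

and the right side tends to infinity as $r\to0$. □

The principle in [17] uses plain complexity and diameter-based packings, and it locates the critical parameter of a gauge family. Theorem 5.1 uses a priori complexity and radius-based packings, and it decides nullity for each individual gauge. As we recall it, a priori complexity plays a similar role for Hausdorff measure in unpublished work of P. Lutz and J. Miller.

## 6 Computational Complexity

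In this section we answer Open Question 7.9 of [2].

**Theorem 6.1.** *For all real numbers $0\le\alpha\le\beta\le1$, there are an oracle $A$ and a language $X\in\mathrm{UP}^A\cap\mathrm{coUP}^A$ such that every class $\mathcal C$ with $X\in\mathcal C\subseteq\mathrm{PSPACE}^A$ satisfies*

$$\dim_{\mathrm p^A}(\mathcal C)=\alpha\quad\text{and}\quad\mathrm{Dim}_{\mathrm p^A}(\mathcal C)=\beta.$$

We choose $X$ at random and hide it in the oracle in the familiar manner of [3]. The difficulty is that other languages in the class can combine bits of $X$ so as to concentrate its randomness. We therefore also put predictions for all these languages into the oracle. Each prediction is locked by a *key*, which is a prefix of the truth table being predicted. A predictor for that language reads the key in its input. A predictor for $X$ cannot guess the key until it is too late to be useful.

We now describe the construction.

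**Notation.** For $n\ge128$, let $q_n$ be the largest power of 2 not exceeding $n$, and let

$$\ell_n=q_n^{10},\qquad K_n=2^n/n^8,\qquad p_n=\begin{cases}\alpha&\text{if }\lfloor\log\log n\rfloor\text{ is even,}\\ \beta&\text{otherwise.}\end{cases}$$

Both $\ell_n$ and $K_n$ are nondecreasing. For each of the values $\alpha$ and $\beta$, there are infinitely many $m$ such that $p_n$ takes that value throughout $m/4\le n\le2m$.

Divide level $n$ into $q_n^4$ consecutive *blocks* of equal length, and divide each block into consecutive *words* of length $\ell_n$. This is possible because $q_n^{14}$ divides $2^n$.

The language $X$ has no strings of length less than 128, and its remaining bits are independent and uniform. Independently of $X$, each block of level $n$ is declared *free* with probability $p_n$, independently of the other blocks. Let $F$ be the set of free blocks.

Let $\Phi_1,\Phi_2,\dots$ enumerate the polynomial-space oracle machines, clocked so that they halt with every oracle. For $m\ge128$ and $j\le m$, let $Y^{j,m}\in\{0,1\}^{2^m}$ be the truth table of $\Phi_j$ on $\{0,1\}^m$, using as oracle the strings of $A$ of length at most $2^{m/4}$. For each $j$ and all large $m$, this is level $m$ of the language decided by $\Phi_j^A$.

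**Definition.** List the blocks in order. For each $m\ge128$, insert an item called *report $m$* immediately before the first block of level $m+\lceil2\log m\rceil$, and assign it that level. The items of the resulting list are the *steps* $1,2,\dots$. Let $e(m)$ be the number of report $m$. If step $c$ has level $n$, write $K(c)=K_n$.

The *content* $Z_c$ of a block $c$ is the string of bits of $X$ in that block. The content of report $m$ is $(Y^{1,m},\dots,Y^{m,m})$.

Report $m$ has $m2^m$ bits, and it has level at most $n$ only if $m^22^m\le2^n$. Hence the following estimates hold.

- (E1) There are $O(n^5)$ steps of level at most $n$. In particular, $e(m)=O(m^5)$.
- (E2) The reports of level at most $n$ have total length $O(2^n/n)$.
- (E3) If $c\le e(m)+1$, then $K(c)=O(2^m/m^6)$.
- (E4) Every block $c<e(m)$ of level at least $m/2$ has $|Z_c|\le256\cdot2^m/m^2$.

**Definition.** Fix $F$, $m\ge128$, and $j\le m$, and write $Y=Y^{j,m}$. For $0\le c\le e(m)$ and $|y|\le2^m$, let

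$$\nu_c(y\mid z_1,\dots,z_c)=\Pr_X[\,y\sqsubseteq Y\mid Z_1=z_1,\dots,Z_c=z_c\,].$$

If the condition has probability 0, we set this quantity to $2^{-|y|}$. We write $\nu_c(y)$ for its value at the actual contents.

1. The *key* $\kappa_0$ is $\lambda$. For $c\ge1$, the *key* $\kappa_c$ is the shortest prefix $\kappa$ of $Y$ with $\nu_{c-1}(\kappa)\le2^{-K(c)}$, if such a prefix exists.

2. If $c$ is a free block, let
$$\rho_c(y)=2^{-|Z_c|}\sum_{z\in\{0,1\}^{|Z_c|}}\nu_c(y\mid Z_1,\dots,Z_{c-1},z).$$
In all other cases, let $\rho_c=\nu_c$.

3. For a string $\kappa$, let
$$Q_{c,\kappa}(v)=\frac12\Big(2^{-|v|}+\frac{\rho_c(\kappa v)}{\rho_c(\kappa)}\Big),$$
or $Q_{c,\kappa}(v)=2^{-|v|}$ if $\rho_c(\kappa)=0$.

4. For $|\kappa v|<2^m$, let $\theta_c(\kappa,v)$ be the multiple of $2^{-m-2}$ nearest to
$$(1-2^{-m})\frac{Q_{c,\kappa}(v1)}{Q_{c,\kappa}(v)}+2^{-m-1},$$
rounding down in case of a tie.

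All these objects depend on $(j,m)$. If $\theta_c(\kappa,v)$ is used as the probability of a 1, then each bit $a$ receives probability at least

$$(1-2^{-m})\frac{Q_{c,\kappa}(va)}{Q_{c,\kappa}(v)}+2^{-m-2}.\tag{6.1}$$

**Definition.** Fix a polynomial-time tupling function that is invertible in polynomial time and whose output is at least as long as each entry. The oracle $A$ consists of the following strings.

1. The strings $\langle0,n,i,u\rangle$ such that $u$ is the content in $X$ of the $i$th word of level $n$.

2. The *hints* $\langle1,0^{2^m},j,c,\kappa,v,r\rangle$ such that $m\ge128$, $1\le j\le m$, $0\le c\le e(m)$, $|\kappa v|<2^m$, and $0\le r\le m+2$, where
   - $\kappa$ is the key $\kappa_c$ for $(j,m)$, and
   - either $r=0$ or the $r$th binary digit of $\theta_c(\kappa,v)$ is 1.

A nondeterministic machine can guess and verify the unique content of a word. Thus $X\in\mathrm{UP}^A\cap\mathrm{coUP}^A$.

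**Observation 6.2.** *The definitions above form a valid recursion on $m$, and they have the following properties.*

1. *Each $Y^{j,m}$ depends on only finitely many bits of $X$.*
2. *As functions of $X$, the table $Y^{j,m}$ and its keys depend on $F$ only through the blocks of level less than $m/2$.*
3. *For fixed $F$, the function $\theta_c$ is determined by $Z_1,\dots,Z_c$. If $c$ is a free block, it is determined by $Z_1,\dots,Z_{c-1}$.*

*Proof.* The tables $Y^{j,m}$ depend on finitely many words and on the hints for parameters $m'\le m/4$. The contents $Z_1,\dots,Z_{e(m)}$ involve only blocks and tables $Y^{j,m'}$ with $m'\le m$. So we can define the tables for $m$ as functions of $X$, then the keys for $m$, and then the hints for $m$. Part 1 follows by induction.

The hints for $m'$ refer directly to $F$ only at blocks before report $m'$. When $m'\le m/4$, these blocks have level less than $m/2$. The definition of the keys makes no direct reference to $F$. Part 2 thus follows by induction as well. Part 3 is immediate from the definition of $\rho_c$. □

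We first prove the upper bounds. Define a predictor $\pi_j$ as follows. Suppose that the next position has level $m\ge\max\{j,128\}$, and let $y$ be the part of the input in level $m$. Using the hints with $r=0$, find the largest $c\le e(m)$ such that $\kappa_c\sqsubseteq y$. Write $y=\kappa_cv$, and use the hints with $r\ge1$ to output $\theta_c(\kappa_c,v)$. At lower levels, output $1/2$. The running time is bounded by a polynomial that does not depend on $j$.

When $\pi_j$ reads $Y^{j,m}$ in level $m$, the index $c$ that it uses is nondecreasing. Call the set of positions at which it uses $c$ *stage $c$*. A nonempty stage $c$ is an interval that begins at position $|\kappa_c|$ of the level.

**Lemma 6.3.** *On the first $r$ positions of stage $c$, the loss of $\pi_j$ is at most*

$$K(c+1)+m+5+\mathbf 1_F(c)\min\{r,|Z_c|\},$$

*where the last term is 0 unless $c$ is a free block.*

*Proof.* Let $y=\kappa_cv$ be the prefix of $Y$ preceding the last of these $r$ positions. If $c<e(m)$, then $y$ does not extend $\kappa_{c+1}$, so $\nu_c(y)>2^{-K(c+1)}$. If $c=e(m)$, then $Y$ is part of $Z_c$, so $\nu_c(y)=1$. In either case,

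$$\rho_c(y)\ge2^{-W},\quad\text{where }W=K(c+1)+\mathbf 1_F(c)|Z_c|.$$

Hence $-\log Q_{c,\kappa_c}(v)\le1+\min\{r,W\}$. By (6.1), the loss on $v$ exceeds $-\log Q_{c,\kappa_c}(v)$ by at most $-2^m\log(1-2^{-m})\le2$. Again by (6.1), the last position costs at most $m+2$. □

**Lemma 6.4.** *With probability 1, the following holds for all large $m$, all $j\le m$, and all $i\le2^m$. The loss of $\pi_j$ on the first $i$ bits of $Y^{j,m}$ is at most*

$$i\max_{m/2\le n\le2m}p_n+O(2^m/\sqrt m).$$

*Proof.* Condition on $X$ and on the restriction of $F$ to levels less than $m/2$. By Observation 6.2(2), this fixes the length $r_c$ of every stage.

Let $a_c=\min\{r_c,|Z_c|\}$ if $c<e(m)$ is a block of level at least $m/2$, and let $a_c=0$ otherwise. Then $\sum a_c\le2^m$, so $\sum a_c^2\le256\cdot4^m/m^2$ by (E4). The indicators $\mathbf 1_F(c)$ of these blocks are still independent. Their means are at most $\bar p$, the maximum in the statement. For each $t\le e(m)$, Hoeffding's inequality shows that

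$$\sum_{c<t}\mathbf 1_F(c)a_c\le\bar p\sum_{c<t}r_c+2^m/\sqrt m\tag{6.2}$$

fails with probability at most $\exp(-m/128)$. There are $O(m^6)$ pairs $(j,t)$. By the Borel–Cantelli lemma, with probability 1, (6.2) holds for all these pairs once $m$ is large.

Suppose that the $i$th bit lies in stage $t$, and sum the bound of Lemma 6.3 over the stages $c\le t$.

- The terms $K(c+1)+m+5$ contribute $O(2^m/m)$, by (E1) and (E3).
- Free blocks of level less than $m/2$ contribute $O(2^{m/2})$.
- The other free blocks $c<t$ contribute at most $\bar p\,i+2^m/\sqrt m$, by (6.2).
- If $t$ is a free block of level at least $m/2$, it contributes $O(2^m/m^2)$, by (E4). □

We now turn to the lower bounds. For the next two lemmas, fix $F$ and a polynomial-time oracle machine $\pi$. We clock $\pi$ and give it a default output of $1/2$, so that it computes a rational predictor whatever answers it receives.

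**Definition.** Let $b$ be a free block of level $n$. The *run* for $b$ is the concatenation of the computations of $\pi^A$ that predict the bits of $X$ in $b$, in order.

The *secrets* of the run are the keys, for all $(j,m,c)$, and the words in block $b$ or later. A well-formed query about a secret contains a *guess* for it, namely the entry $\kappa$ or $u$. A *hit* is a query that makes the run's first correct guess for some secret. A hit is *fatal* if the secret is a key $\kappa_c$ with $c>b$. It is *remote* if the secret is a word after block $b$.

Let $H=2^n/\ell_n$. The run is *good* if it has no fatal hit and fewer than $H$ remote hits.

There is a constant $k$ such that each run at level $n$ takes at most $T=2^{kn}$ steps. Block $b$ contains at most $H$ words. A query about a key for $(j,m)$ has length at least $2^m$, so it requires $m\le kn$. By (E1), there are therefore only $O(n^7)$ nonfatal hits on keys, which is at most $H$ for large $n$.

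Let $\mathcal J$ be the family of subsets of $\{1,\dots,T\}$ of size at most $3H$. Then

$$\log|\mathcal J|=O(2^n/n^9).\tag{6.3}$$

We simulate a run from a list of its hits, as in the compression method of Gennaro and Trevisan [11].

**Definition.** The *simulation* for $b$ takes three inputs: a candidate $g$ for $(Z_1,\dots,Z_{b-1})$, a candidate $v$ for $Z_b$, and a set $J\in\mathcal J$. It runs $\pi$ on the successive inputs determined by $g$ and $v$, and it answers queries as follows.

- Queries about words before $b$ are answered from $g$.
- If the $t$th query is about a secret, its guess is *accepted* if $t\in J$ or if the same guess for the same secret was accepted earlier.
- An accepted guess for a word is answered yes.
- A hint query with an accepted guess and $c\le b$ is answered as though the guess were the key, with $\theta_c$ computed from $g$.
- All other queries are answered no.

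The fourth rule makes sense by Observation 6.2(3), because $b$ is free. Each simulated prediction depends on $v$ only through the bits that precede the position being predicted.

Induction on the queries gives the following property.

> (∗) Suppose that $g$ and $v$ are the actual contents, that $J\cap\{1,\dots,t-1\}$ is the set of indices of the hits before the $t$th query, and that none of these hits is fatal. Then the simulation agrees with the run up to and including the asking of the $t$th query.

In particular, if the run is good and $n$ is large, the set of all its hits belongs to $\mathcal J$, and with this set the simulation reproduces the whole run.

**Lemma 6.5.** *For almost every $X$, all but finitely many runs are good.*

*Proof.* Let $n$ be large, and suppose that the run for $b$ is not good. Let $t$ be the first index at which a fatal hit or the $H$th remote hit occurs. The indices of the hits up to and including $t$ form a set $J\in\mathcal J$, and (∗) applies.

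We first bound the probability that this hit is fatal. For fixed $J$ and $t$, the $t$th query of the simulation on the actual contents is a function of $Z_1,\dots,Z_b$. Condition on these contents, and suppose that the query guesses $\kappa$ for a key $\kappa_c$ with $c>b$. Condition further on $Z_1,\dots,Z_{c-1}$. If $\nu_{c-1}(\kappa)>2^{-K(c)}$, then the guess is wrong. Otherwise it is right with probability at most

$$\nu_{c-1}(\kappa)\le2^{-K(c)}\le2^{-K_n}.$$

By (6.3), the total probability of this case is at most $T|\mathcal J|2^{-K_n}=2^{-\Omega(2^n/n^8)}$.

We next bound the probability that the hit is the $H$th remote hit. Fix $J$ and fix *candidate* contents for the reports before $b$, while using the actual contents of the blocks. The simulation is then a function of the bits of $X$ up to the end of $b$. The later words are independent of these bits, and each has length at least $\ell_n$. Consider the simulated queries that have indices in $J$ and concern later words. The probability that they concern $H$ distinct words and are all correct is at most $2^{-H\ell_n}=2^{-2^n}$. By (E2) and (6.3), a union bound over the candidates and over $J$ gives probability $2^{-\Omega(2^n)}$ for this case.

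Level $n$ has at most $n^4$ blocks, so the Borel–Cantelli lemma applies. □

**Lemma 6.6.** *For almost every $X$, the following holds for all large $n$ and all $i\le2^n$. The loss of $\pi^A$ on the first $i$ positions of level $n$ of $X$ is at least $f_n(i)-2^n/\sqrt n$, where $f_n(i)$ is the number of these positions that lie in free blocks.*

*Proof.* Condition on the bits of $X$ below level $n$, and let $x$ be level $n$ of $X$. An *advice* consists of candidate contents for all reports of level at most $n$, together with a member of $\mathcal J$ for each free block of level $n$. By (E2) and (6.3), there are $2^{O(2^n/n)}$ advices.

Each advice defines a probability distribution $\sigma$ on $\{0,1\}^{2^n}$, bit by bit. In free blocks it uses the predictions of the simulation, and in other blocks it uses $1/2$. Write $\sigma(w)$ for the probability of the prefix $w$. Since $x$ is uniform, Markov's inequality gives

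$$\Pr\big[\sigma(x[0..i-1])\ge2^{-i+2^n/\sqrt n}\big]\le2^{-2^n/\sqrt n}.$$

Take a union bound over the advices and over $i$, and apply the Borel–Cantelli lemma. With probability 1, for all large $n$, all advices, and all $i$,

$$-\log\sigma(x[0..i-1])>i-2^n/\sqrt n.\tag{6.4}$$

By Lemma 6.5, we may also assume that all runs at level $n$ are good. Choose the advice consisting of the actual reports and the actual sets of hits. The left side of (6.4) is then $i-f_n(i)$ plus the loss of $\pi^A$ on the free positions among the first $i$. Losses on the other positions are nonnegative, so the lemma follows. □

These lemmas now yield the theorem.

*Proof of Theorem 6.1.* Apply Hoeffding's inequality to the initial segments of the $q_n^4$ blocks of level $n$. With probability 1,

$$f_n(i)\ge p_ni-O(2^n/n)\quad\text{for all large $n$ and all }i\le2^n.\tag{6.5}$$

There are only countably many machines $\pi$. By Fubini's theorem, we can therefore fix $(X,F)$ satisfying (6.5), the conclusion of Lemma 6.4, and the conclusion of Lemma 6.6 for every $\pi$.

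For the lower bounds, sum Lemma 6.6 and (6.5) over the levels. The errors total $o(N)$ on the first $N$ positions, so every $\pi$ satisfies

$$\mathcal L(\pi^A,X[0..N-1])\ge\alpha N-o(N).$$

If $N$ marks the end of a level $m$ such that $p_n=\beta$ on $[m/4,2m]$, the same sum is at least $\beta N-o(N)$. By Theorem 2.1, $\dim_{\mathrm p^A}(\{X\})\ge\alpha$ and $\mathrm{Dim}_{\mathrm p^A}(\{X\})\ge\beta$.

For the upper bounds, let $\mu_j(w)$ be the product of the probabilities that $\pi_j$ gives to the bits of $w$, and let $\mu=\sum_{j\ge1}2^{-j}\mu_j$. For $j>|w|$ we have $\mu_j(w)=2^{-|w|}$, so $\mu$ is exactly computable in polynomial time with oracle $A$. The predictor $\pi^*$ that gives the bit $a$ probability $\mu(wa)/\mu(w)$ satisfies

$$\mathcal L(\pi^*,w)\le\mathcal L(\pi_j,w)+j.$$

Let $L\in\mathrm{PSPACE}^A$ be decided by $\Phi_j^A$. Level $m$ of $L$ equals $Y^{j,m}$ for all large $m$. Summing Lemma 6.4 over the levels gives

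$$\mathcal L(\pi^*,L[0..N-1])\le\beta N+o(N).$$

If $N$ marks the end of a level $m$ such that $p_n=\alpha$ on $[m/4,2m]$, the same sum is at most $\alpha N+o(N)$, because the levels below $m/2$ contribute only $o(N)$. By Theorem 2.1, $\dim_{\mathrm p^A}(\mathrm{PSPACE}^A)\le\alpha$ and $\mathrm{Dim}_{\mathrm p^A}(\mathrm{PSPACE}^A)\le\beta$. Monotonicity of the two dimensions completes the proof. □

Since dimension never exceeds strong dimension, we obtain the following.

**Corollary 6.7.** *For $\alpha,\beta\in[0,1]$, there is an oracle $A$ with $\dim_{\mathrm p^A}(\mathrm{NP}^A)=\alpha$ and $\mathrm{Dim}_{\mathrm p^A}(\mathrm{NP}^A)=\beta$ if and only if $\alpha\le\beta$.*

We end with two remarks. First, a class of $\mathrm p^A$-dimension less than 1 has $\mathrm p^A$-measure 0. Taking $0<\alpha<1$ thus gives an oracle relative to which NP has positive p-dimension and p-measure 0.

Second, Theorem 6.1 applies to the $\mathrm P^A$-Turing degree of $X$. It therefore gives a relativized counterpart of [2, Theorem 7.2] for Turing degrees and arbitrary real parameters. It does not replace that theorem, which needs no oracle and also treats dimension in E. Our language $X$ lies outside $\mathrm E^A$ when $\beta>0$, and we leave the following question open.

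**Open Question 6.8.** *Which pairs occur as the dimension and strong dimension of $\mathrm{NP}^A$ in $\mathrm E^A$?*

## References

[1] K. Akcoglu, J. Aspnes, B. DasGupta, and M.-Y. Kao. Opportunity cost algorithms for combinatorial auctions. In *Computational Methods in Decision-Making, Economics and Finance*, Kluwer, 2002.

[2] K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension, algorithmic information, and computational complexity. arXiv:cs/0211025, 2002. Journal version in *SIAM J. Comput.* 37, 2007. Statement numbers refer to the preprint.

[3] T. Baker, J. Gill, and R. Solovay. Relativizations of the P =? NP question. *SIAM J. Comput.* 4, 1975.

[4] R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Ann. Discrete Math.* 25, 1985.

[5] H. Buhrman, S. Fenner, and L. Fortnow. Results on resource-bounded measure. In *Proc. ICALP*, 1997.

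[6] C. D. Cutler. Strong and weak duality principles for fractal dimension in Euclidean space. *Math. Proc. Cambridge Philos. Soc.* 118, 1995.

[7] G. A. Edgar. Packing measure in general metric space. *Real Anal. Exchange* 26, 2000/01.

[8] G. A. Edgar. Centered densities and fractal measures. *New York J. Math.* 13, 2007.

[9] K. J. Falconer, J. M. Fraser, and A. Käenmäki. Minkowski dimension for measures. arXiv:2001.07055.

[10] L. Fortnow, J. M. Hitchcock, A. Pavan, N. V. Vinodchandran, and F. Wang. Extracting Kolmogorov complexity with applications to dimension zero-one laws. *Inform. and Comput.* 209, 2011.

[11] R. Gennaro and L. Trevisan. Lower bounds on the efficiency of generic cryptographic constructions. In *Proc. FOCS*, 2000.

[12] J. M. Hitchcock. Fractal dimension and logarithmic loss unpredictability. *Theoret. Comput. Sci.* 304, 2003.

[13] J. D. Howroyd. On Hausdorff and packing dimension of product spaces. *Math. Proc. Cambridge Philos. Soc.* 119, 1996.

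[14] S. M. Kautz and P. B. Miltersen. Relative to a random oracle, NP is not small. *J. Comput. System Sci.* 53, 1996.

[15] J. H. Lutz. Dimension in complexity classes. *SIAM J. Comput.* 32, 2003.

[16] J. H. Lutz and N. Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. *ACM Trans. Comput. Theory* 10, 2018.

[17] J. H. Lutz, N. Lutz, and E. Mayordomo. Extending the reach of the point-to-set principle. arXiv:2004.07798.

[18] P. Mattila. *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge University Press, 1995.

[19] K. Miyabe. Ball codes: A coding characterization of Hausdorff and packing dimensions. arXiv:2608.29561, 2026.

[20] L. Staiger. Exact constructive and computable dimensions. *Theory Comput. Syst.* 61, 2017.

[21] S. J. Taylor and C. Tricot. Packing measure, and its evaluation for a Brownian path. *Trans. Amer. Math. Soc.* 288, 1985.
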